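\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\half}{\tfrac12}
\newcommand{\Lb}{|\bar\Lambda|}

\begin{document}

\title{Exact mass spectrum and vacuum energy of\\
flipped and twisted brane world supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Kaluza-Klein problem for the gravitini of five-dimensional gauged
supergravity with two $AdS_4$ branes, for all admissible brane tensions and every
Scherk-Schwarz twist $\theta\in[0,\pi]$. The masses are the roots of one equation
built from the graviton masses, and they lie in pairs in bands fixed by the
gravitons. They obey an exact sum rule, and the lightest one satisfies the optimal
bounds $\sin^2(\theta/2)\le N\,(m_{3/2}^2/\Lb-1)\le\theta^2/4$. Here $N$ is an
elementary function of the tensions and $\Lb^{-1/2}$ is the $AdS_4$ radius.
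Analogous formulae hold for bulk gaugini. We also obtain the one-loop potential of
the twist in pure supergravity to all orders in the 4d curvature. For all tensions
its only minimum is the flipped configuration, $\theta=\pi$.
\end{abstract}

\section{Introduction}

A brane world model of supersymmetry breakdown has to say how heavy the
superpartners are and which vacuum is selected. When the breaking comes from boundary
conditions, as in the Scherk-Schwarz mechanism \cite{SS}, both questions are easily
answered on a flat orbifold. In warped supergravity they are harder. Local
supersymmetry ties the boundary conditions to the brane tensions \cite{BFL,BB1}, and
a twist breaks supersymmetry only if the tensions are detuned, so that the branes are
$AdS_4$ spaces \cite{BB2}. The 4d curvature is then an essential part of the problem.

Lalak and Matyszkiewicz \cite{LM1,LM2} related the flipped supergravity of \cite{BFL}
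to the Scherk-Schwarz mechanism and to the $(++)$ bigravity of \cite{Kogan}. For equal
tensions they found the spectrum analytically at very small and very large radius, and
numerically otherwise. They concluded that the physical masses are governed by
$\sqrt{\Lb}$ and not by the inverse radius $1/r_c$. It was later shown that the same
background admits supersymmetric boundary conditions \cite{LM3,BB2}, that a continuous
twist $\theta$ joins these to the flipped ones \cite{BB2}, and that $\theta$ is the
Wilson line of the graviphoton \cite{BR1}. The twisted spectrum has been computed for
$k\pi r_c\ll1$ \cite{BB2}, for the lightest mode at leading order in the detuning
\cite{BR2}, and for the heavy modes to second order in the detuning and in $\theta$
\cite{KSS}. The one-loop potential of $\theta$ is known at leading order in $\Lb$
\cite{KRSS,KSS}, where it favours $\theta=\pi$ in pure supergravity. These expansions
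require a Kaluza-Klein scale far above $\sqrt{\Lb}$, which excludes the bigravity
regime.

In this paper we remove the restrictions on tensions and twist. We derive a closed
quantization condition, eqs.~(\ref{master}) and (\ref{product}), and locate all of its
roots. From it we obtain the sum rule (\ref{sumrule}) and the bounds (\ref{bounds}),
which give the statement of \cite{LM1,LM2} about the scale $\sqrt{\Lb}$ a precise form
on the whole parameter space. We find that the ultra-light graviton of bigravity is
always accompanied by two ultra-light gravitini, which revises a conclusion of
\cite{LM2}. Finally we compute the one-loop potential (\ref{V}) without expanding in
the curvature.

Several of our tools are borrowed. Quantization conditions of the form
$\Pi(m)=\sin^2(\theta/2)$, and their use in one-loop potentials, are familiar from
warped gauge theories with flat branes \cite{OW,Hos}. The counting of roots follows the
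theory of Hill's equation \cite{MW}. The trial function of Section~4 is of the type
used to estimate effective masses in periodic potentials, see \cite{KS}.

\section{Twisted and detuned supergravity on the interval}

The bulk fields are the metric, the graviphoton ${\cal A}_M$ and a pair of symplectic
Majorana gravitini. The bosonic action on the covering circle is, apart from the
Chern-Simons term,
\begin{equation}\label{action}
S=M_5^3\int d^5x\sqrt{-g}\,\big(\half R+6k^2-\tfrac14{\cal F}^2\big)
-6kM_5^3\sum_{i=0,1}T_i\int d^4x\sqrt{-g_4}\ .
\end{equation}
A vacuum with $AdS_4$ branes exists for $|T_i|<1$ and $T_0+T_1>0$, and we assume
nothing more about the tensions. In conformal coordinates it reads
\begin{equation}
ds^2=a^2(z)\,(\hat g_{\mu\nu}dx^\mu dx^\nu+dz^2)\ ,\qquad a=\frac1{k\cos z}\ ,\qquad
z_0\le z\le z_1\ ,
\end{equation}
where $\hat g$ is the $AdS_4$ metric of unit radius, $\sin z_0=-T_0$ and
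$\sin z_1=T_1$. All 4d masses will be given in units of $\sqrt{\Lb}$, where
$\Lb=k^2(1-T_0^2)$ for an observer on the first brane. We shall write
\begin{equation}
\epsilon_i=1-T_i^2\ ,\qquad \kappa=\cos z_0\cos z_1=\sqrt{\epsilon_0\epsilon_1}\ ,
\qquad \ell=z_1-z_0\ .
\end{equation}
The proper distance $\pi r_c$ between the branes is given by
\begin{equation}
Y\equiv k\pi r_c=\int_{z_0}^{z_1}\sec z\,dz={\rm artanh}\,T_0+{\rm artanh}\,T_1\ .
\end{equation}

Let us align the prepotential with $\sigma_3$ and combine the gravitini into one Dirac
field $\Psi_M$, with Weyl components $\psi_{M1}$ and $\bar\psi_{M2}$. The locally
supersymmetric boundary conditions of \cite{BB2} are ${\cal A}_\mu=0$,
$\psi_{\mu2}=\alpha_i\psi_{\mu1}$ and $\eta_2=\alpha_i\eta_1$ at $z=z_i$. Here $\eta$
is the supersymmetry parameter, $|\alpha_0|^2=(1-T_0)/(1+T_0)$ and
$|\alpha_1|^2=(1+T_1)/(1-T_1)$. A constant $U(1)$ rotation removes one phase, so that
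\begin{equation}\label{alpha}
\alpha_0=\tan\omega_0\ ,\qquad \alpha_1=e^{i\theta}\tan\omega_1\ ,\qquad
\omega(z)=\frac z2+\frac\pi4\ ,\qquad \omega_i=\omega(z_i)\in(0,\tfrac\pi2)\ .
\end{equation}
Supersymmetry is unbroken for $\theta=0$. The flipped model of \cite{LM1,LM2} is the
case $\theta=\pi$, $T_0=T_1$, and we shall call $\theta=\pi$ flipped for unequal
tensions too. Complex conjugation reverses the sign of $\theta$, so we take
$0\le\theta\le\pi$ and put $s=\sin^2(\theta/2)$.

The quadratic gravitino Lagrangian is $-e\bar\Psi_M\Gamma^{MNP}{\cal D}_N\Psi_P$, with
${\cal D}_M=\nabla_M+\frac k2\Gamma_M$. In our background
\begin{equation}
{\cal D}_\mu=\hat\nabla_\mu+\half\gamma_\mu(\gamma_5\tan z+\sec z)\ ,\qquad
{\cal D}_z=\partial_z+\half\gamma_5\sec z\ .
\end{equation}
The Weyl components of $\delta\Psi_z={\cal D}_z\eta$ are
$(\partial_z\pm\half\sec z)\eta_{1,2}$. They vanish only if
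$\eta_2/\eta_1\propto\tan\omega$, which contradicts (\ref{alpha}) when $\theta\neq0$.
For $\theta\ne0$ this boundary value problem is therefore uniquely solvable for any
source, and $\Psi_z=0$ is a complete gauge fixing. Using
$\gamma^{\mu\nu\rho}\gamma_\nu=-2\gamma^{\mu\rho}$ and setting $\chi_\mu=a\Psi_\mu$,
one is left with
\begin{equation}\label{L}
{\cal L}=-\hat e\,\bar\chi_\mu\Big[\gamma^{\mu\nu\rho}\hat\nabla_\nu
-\gamma^{\mu\rho}\big(\gamma_5\partial_z+c\sec z\big)\Big]\chi_\rho\ ,\qquad
c=\tfrac32\ .
\end{equation}
The mass term is diagonalized by the solutions of
\begin{equation}\label{modes}
f_1'+c\sec z\,f_1=m\bar f_2\ ,\qquad f_2'-c\sec z\,f_2=-m\bar f_1\ ,\qquad
f_2(z_i)=\alpha_if_1(z_i)\ ,
\end{equation}
in agreement with eqs.~(2.30) and (2.31) of \cite{BB2}. For the four real functions
${\rm Re}f_A$, ${\rm Im}f_A$ this is a regular self-adjoint problem, because the
boundary form $f_2g_1-f_1g_2$ vanishes at both ends. The map $f\to if$ reverses the sign
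of $m$. For $\theta\neq0$ there is no solution with $m=0$, as we shall see, and the
solutions with $m>0$ form a complex orthonormal basis. Expanding in this basis turns
(\ref{L}) into a sum of Lagrangians for 4d Majorana gravitini with masses
$m_0\le m_1\le\dots$, and no spin-$\half$ field is left over. Recall that such a
gravitino has $AdS_4$ energy $E_0=\frac32+m$, and that it is massless for $m=1$.

The same equations describe the gaugino $\Omega$ of a bulk vector multiplet whose gauge
field obeys $F_{\mu z}=0$ on the branes. Indeed,
$\delta\Omega\propto\Gamma^{MN}F_{MN}\eta$ inherits the boundary condition of $\eta$.
For ${\cal D}_M\eta=0$ and an on-shell $F$ it is annihilated by
$\Gamma^M\nabla_M+\frac k2$, since $\Gamma^P\Gamma^{MN}\Gamma_P=\Gamma^{MN}$. This is
the known bulk mass \cite{GP}. The modes of $a^2\Omega$ thus obey (\ref{modes}) with
$c=\half$. We treat both values of $c$ together and put $m_*=c-\half$.

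The bosons do not feel the twist. The profiles of the gravitons ($c=\frac32$) and of
the gauge bosons ($c=\half$) satisfy
\begin{equation}
(a^{2c}\phi')'+M^2a^{2c}\phi=0\ ,\qquad \phi'(z_i)=0\ ,\qquad M^2=\nu^2-c^2\ ,
\end{equation}
and have $E_0=\frac32+\nu$. The constant profile is the massless mode. Through
$u=a^c\phi'$, the massive modes correspond one to one to the Dirichlet eigenfunctions
of
\begin{equation}\label{schr}
-u''+c(c-1)\sec^2\!z\;u\equiv
\big[(-\partial_z+c\tan z)(\partial_z+c\tan z)+c^2\big]u=\nu^2u\ .
\end{equation}
Let $G(\nu)=u(z_1)$ for the solution with $u(z_0)=0$, $u'(z_0)=1$. By Sturm-Liouville
theory $G$ is an even entire function of exponential type, which behaves as
$\sin(\nu\ell)/\nu$ at large $|\nu|$. Its zeros $\pm\nu_n$, $n\geq1$, are simple and
give the masses $M_n^2=\nu_n^2-c^2$. The factorized form of (\ref{schr}) shows that
$c<\nu_1<\nu_2<\dots$.

\section{Mass quantization for arbitrary tensions and twist}

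The real part of $f=(f_1,f_2)$ solves
\begin{equation}\label{real}
F'=\begin{pmatrix}-c\sec z&m\\-m&c\sec z\end{pmatrix}F\ ,
\end{equation}
and the imaginary part solves the same system with $m\to-m$. Let $U(m)$ be the transfer
matrix of (\ref{real}) from $z_0$ to $z_1$. It obeys $\det U=1$ and
$U(-m)=\sigma_3U(m)\sigma_3$.

The link with the bosons appears in the rotating frame $v=(\cos\omega,\sin\omega)$,
$w=(-\sin\omega,\cos\omega)$. Write $F=p\,v+q\,w$. Since $\omega'=\half$,
$\sin2\omega=\cos z$ and $\cos2\omega=-\sin z$, the system (\ref{real}) becomes
\begin{equation}\label{pq}
(\partial_z-c\tan z)\,p=(m+\half+c)\,q\ ,\qquad
(\partial_z+c\tan z)\,q=-(m+\half-c)\,p\ .
\end{equation}
Hence $q$ solves (\ref{schr}) with $\nu=m+\half$. The solution which starts from
$F(z_0)=v_0$ has $q(z_0)=0$ and $q'(z_0)=-(m-m_*)$, so $q(z_1)=-(m-m_*)G(m+\half)$.
For $m=m_*$ it is proportional to
\begin{equation}\label{zero}
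F^*=\sec^c\!z\;(\cos\omega,\sin\omega)\ .
\end{equation}

Let a tilde denote multiplication by $\sigma_3$, and define
\begin{equation}
A_+=w_1\!\cdot Uv_0\ ,\quad A_-=\tilde w_1\!\cdot U\tilde v_0\ ,\quad
B_+=\tilde w_1\!\cdot Uv_0\ ,\quad B_-=w_1\!\cdot U\tilde v_0\ ,
\end{equation}
where $v_i=v(z_i)$ and $w_i=w(z_i)$. Then $A_-(m)=A_+(-m)$ and $B_-(m)=B_+(-m)$, and
we have just shown that
\begin{equation}\label{A}
A_+=-(m-m_*)\,G(m+\half)\ ,\qquad A_-=(m+m_*)\,G(m-\half)\ .
\end{equation}
The functions $B_\pm$ need not be computed, because $\det U=1$ gives
\begin{equation}\label{det}
A_+A_--B_+B_-=\det(w_1,\tilde w_1)\det(v_0,\tilde v_0)=-\kappa\ .
\end{equation}

Now we impose the boundary conditions. The first one says that
$f(z_0)=(\xi+i\xi')v_0$ with real $\xi,\xi'$, and therefore
$f(z_1)=\xi\,U(m)v_0+i\xi'\,U(-m)v_0$. The second one can be written as
$(\cos\frac\theta2\,w_1+i\sin\frac\theta2\,\tilde w_1)\cdot f(z_1)=0$. Its real and
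imaginary parts are
\begin{equation}\label{matrix}
\begin{pmatrix}A_+\cos\frac\theta2&-B_-\sin\frac\theta2\\[2pt]
B_+\sin\frac\theta2&A_-\cos\frac\theta2\end{pmatrix}
\begin{pmatrix}\xi\\ \xi'\end{pmatrix}=0\ .
\end{equation}
By (\ref{det}) the determinant equals $A_+A_-+\kappa s$. With (\ref{A}) we arrive at
the exact quantization condition
\begin{equation}\label{master}
\Pi(m)\equiv\frac{(m^2-m_*^2)\,G(m+\half)\,G(m-\half)}{\sqrt{(1-T_0^2)(1-T_1^2)}}
=\sin^2\frac\theta2\ .
\end{equation}
All its roots are real, since a complex root would be an eigenvalue of the
complexified self-adjoint problem. We also note that (\ref{det}) can be rewritten as
\begin{equation}\label{BB}
B_+B_-=\kappa\,(1-\Pi)\ .
\end{equation}

The condition can be made explicit. The solutions of (\ref{schr}) are $\sqrt{\cos z}$
times Legendre functions of $\sin z$, of order $m_*$ and degree $l=\nu-\half$. Put
\begin{equation}
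X^\mu_l={\sf P}^\mu_l(-T_0)\,{\sf Q}^\mu_l(T_1)-{\sf Q}^\mu_l(-T_0)\,{\sf P}^\mu_l(T_1)\ .
\end{equation}
The Wronskian of ${\sf P}^\mu_l(x)$ and ${\sf Q}^\mu_l(x)$ is $l(l+1)/(1-x^2)$ for
$\mu=1$ and $1/(1-x^2)$ for $\mu=0$. Thus $G=\sqrt\kappa\,X^1_l/(l(l+1))$ and
$G=\sqrt\kappa\,X^0_l$ in the two cases, and (\ref{master}) reads
\begin{equation}\label{legendre}
\frac{X^1_mX^1_{m-1}}{m^2}=s\quad\mbox{(gravitini)}\ ,\qquad
m^2X^0_mX^0_{m-1}=s\quad\mbox{(gaugini)}\ .
\end{equation}

Let us locate the roots. For $\theta=0$ they are $m_*$ and $\nu_n\pm\half$, as required
by the structure of $AdS_4$ supermultiplets \cite{Heid}. We first need to know how these
numbers are ordered. The polar angle $\Theta$ of a solution of (\ref{real}) obeys
$\Theta'=-m+c\sec z\,\sin2\Theta$. Let $\Theta_\pm(m)$ be its value at $z_1$ when
$\Theta(z_0)=\pm\omega_0$. Solutions do not cross, so $\Theta_-<\Theta_+$.
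Differentiating the equation with respect to $m$ gives $d\Theta_\pm/dm<0$. In addition
$\Theta_-(m)=-\Theta_+(-m)$, and $\Theta_+(m_*)=\omega_1$ by (\ref{zero}). Up to
nonvanishing factors,
\begin{equation}
A_\pm\propto\sin(\Theta_\pm\mp\omega_1)\ ,\qquad
B_\pm\propto\sin(\Theta_\pm\pm\omega_1)\ ,
\end{equation}
so the real zeros of all four functions are simple. Counting the zeros of $A_+$ on
either side of $m_*$, we find
\begin{equation}
\Theta_+(\nu_n-\half)=\omega_1-n\pi\ ,\qquad \Theta_-(\nu_n+\half)=-\omega_1-n\pi\ .
\end{equation}
Since $2\omega_1<\pi$, it follows that
\begin{equation}
\Theta_+(\nu_n+\half)>-\omega_1-n\pi>\omega_1-(n+1)\pi=\Theta_+(\nu_{n+1}-\half)\ .
\end{equation}
Therefore $\nu_{n+1}-\nu_n>1$, and the bands
\begin{equation}\label{bands}
I_0=[\,m_*\,,\ \nu_1-\half\,]\ ,\qquad
I_n=[\,\nu_n+\half\,,\ \nu_{n+1}-\half\,]\quad(n\ge1)
\end{equation}
have positive length. They are separated by gaps of length exactly one.

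The function $\Pi$ is even in $m$, so it is an entire function of order $\half$ in
$t=m^2$. Its zeros $t_i$ are the squared edges of the bands, and they are simple. It is
positive just above $t=m_*^2$, because $G>0$ on $(-\nu_1,\nu_1)$. Hence it is positive
inside the bands and negative outside them. By Hadamard's theorem
$d\ln\Pi/dt=\sum_i(t-t_i)^{-1}$, which decreases between the zeros, so $\Pi$ has
exactly one critical point in each band.

The height of this maximum is at least one. To see this, note that $\Theta_+$ passes
through $-\omega_1-n\pi$ on its way from $\omega_1-n\pi$ to $\omega_1-(n+1)\pi$. At that
point $B_+=0$, so $\Pi=1$ by (\ref{BB}), and the point must belong to $I_n$.
Consequently (\ref{master}) has two simple roots in each band for $0<s<1$, and each
gives one mode. For $s=1$ the two roots may merge. Then $B_+=B_-=0$, and (\ref{matrix})
has two solutions. We have shown that, {\em for all tensions and all twists, each band
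contains exactly two modes, and there are no others}:
\begin{equation}\label{interlace}
m_{2n},\ m_{2n+1}\in I_n\ .
\end{equation}
As $\theta$ grows from $0$ to $\pi$, $m_{2n}$ rises strictly from the lower edge of
$I_n$ and $m_{2n+1}$ falls strictly from the upper edge. Every level is thus displaced
furthest in the flipped model.

For $T_0=T_1$ the system (\ref{real}) is invariant under $F(z)\to\sigma_1F(-z)$. This
gives $U=\sigma_1U^{-1}\sigma_1$, that is $U_{12}=-U_{21}$. Moreover $\tilde w_1=-v_0$
and $w_1=-\tilde v_0$, so that $B_+=B_-$. All levels of the flipped model with equal
tensions are then doubly degenerate. The Dirac pairing of the flat orbifold, discussed
recently in \cite{BG}, persists in this case for any warping.

\section{Sum rule and the scale of supersymmetry breakdown}

Let $\theta\ne0$. We have seen that the zeros of $\Pi-s$ in the variable $t$ are the
$m_j^2$, with the right multiplicities. Hadamard's theorem gives
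\begin{equation}\label{had}
s-\Pi(m)=s\prod_{j\ge0}\frac{m_j^2-m^2}{m_j^2-m_*^2}\ .
\end{equation}
Differentiating with respect to $m^2$ at $m=m_*$, we obtain the sum rule
\begin{equation}\label{sumrule}
\sum_{j\ge0}\frac1{m_j^2-m_*^2}=\frac{N}{\sin^2(\theta/2)}\ ,\qquad
N=\frac{G(c)\,G(c-1)}\kappa\ .
\end{equation}
The constant $N$ is elementary. For $\nu=c$ and $\nu=c-1$, eq.~(\ref{schr}) has the
positive solutions $u=\cos^cz$ and $u=\cos^{1-c}z$ respectively. For any positive
solution $G=u(z_0)u(z_1)\int u^{-2}dz$. Hence
\begin{equation}\label{Nint}
N=\int_{z_0}^{z_1}\cos^{-2c}\!z\,dz\int_{z_0}^{z_1}\cos^{2c-2}\!z\,dz\ .
\end{equation}
For gaugini $N=Y^2$. For gravitini, with
$\sigma={\rm artanh}\,T_0-{\rm artanh}\,T_1$,
\begin{equation}\label{N}
N=\frac{T_0+T_1}2\Big(\frac{T_0}{\epsilon_0}+\frac{T_1}{\epsilon_1}+Y\Big)
=\frac{\sinh Y\,(Y+\sinh Y\cosh\sigma)}{\cosh Y+\cosh\sigma}\ .
\end{equation}

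All terms in (\ref{sumrule}) are positive, so $m_0^2-m_*^2\ge s/N$. For a bound from
above we use the fact that $m_0^2$ is the minimum of
\begin{equation}\label{ray}
\frac{\int\big(|f_1'+c\sec z\,f_1|^2+|f_2'-c\sec z\,f_2|^2\big)\,dz}
{\int\big(|f_1|^2+|f_2|^2\big)\,dz}
\end{equation}
over functions which obey the boundary conditions. Take $f_A=F_Ae^{i\varphi_A}$, where
$F_A$ are the components of (\ref{zero}) and the $\varphi_A$ are real. By
(\ref{real}), the quotient (\ref{ray}) equals
\begin{equation}
m_*^2+\frac{\int(F_1^2\varphi_1'^2+F_2^2\varphi_2'^2)\,dz}{\int\cos^{-2c}\!z\,dz}\ .
\end{equation}
The boundary conditions require $\varphi_2-\varphi_1$ to grow from $0$ to $\theta$.
Choose $\varphi_1'=-J/F_1^2$ and $\varphi_2'=J/F_2^2$ with constant $J$. Since
$F_1^{-2}+F_2^{-2}=4\cos^{2c-2}z$, we need $J=\theta/(4\int\cos^{2c-2}\!z\,dz)$, and
the numerator becomes $J\theta$. The constant (\ref{Nint}) appears again, and we
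conclude that
\begin{equation}\label{bounds}
\frac{\sin^2(\theta/2)}N\ \le\ m_0^2-m_*^2\ \le\ \frac{\theta^2}{4N}\ .
\end{equation}
The two sides agree as $\theta\to0$, and their ratio never exceeds $\pi^2/4$.

Let us restore the units. At fixed $Y$, the expression (\ref{N}) increases with
$\cosh\sigma$, so $\cosh Y-1<N<\sinh^2Y$. For all tensions, the lightest gravitino and
the lightest gaugino therefore satisfy
\begin{align}
\frac{\sin^2(\theta/2)}{\sinh^2(k\pi r_c)}\ &\le\ \frac{m_{3/2}^2}{\Lb}-1\ \le\
\frac{\theta^2}{4\,(\cosh(k\pi r_c)-1)}\ ,\label{phys1}\\
\frac{\sin(\theta/2)}{k\pi r_c}\ &\le\ \frac{m_{1/2}}{\sqrt{\Lb}}\ \le\
\frac{\theta}{2k\pi r_c}\ .\label{phys2}
\end{align}
Both masses are at most of order $\sqrt{\Lb}$ as soon as $k\pi r_c\gtrsim1$. The
gravitino approaches its massless value exponentially in $k\pi r_c$, while the gaugino
does so only as a power.

From now on $c=\frac32$. Neither bound in (\ref{bounds}) can be replaced by a better
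function of $\theta$. For $T_0=T_1\to0$ one has $N/\ell^2\to1$ and
$\Pi\to\sin^2(m\ell)$ at fixed $m\ell$. Then $m_0\ell\to\theta/2$, as in \cite{BB2},
and the upper bound is reached. For $T_0\to1$, $T_1\to-1$ at fixed $Y$, one has
$N\to\sinh^2Y$ and $\ell\to0$. Since $\nu_n\ge n\pi/\ell$, the Hadamard product gives
$\Pi\to N(m^2-1)$ on bounded sets. The lower bound is then reached, with
$m_0^2\to1+s/\sinh^2Y$, which is the gravitino mass of the effective theory of
\cite{BR2}.

The dependence on the graviton masses is best seen by writing $G$ as a product over its
zeros. We have $G(\half)=(T_0+T_1)/\sqrt\kappa$ and $\nu_n^2-\frac14=M_n^2+2$, so
\begin{equation}\label{product}
\Pi(m)=\frac{(T_0+T_1)^2}{\epsilon_0\epsilon_1}\,(m^2-1)
\prod_{n\ge1}\Big(1-\frac{m(m+1)}{M_n^2+2}\Big)\Big(1-\frac{m(m-1)}{M_n^2+2}\Big)\ .
\end{equation}

Let us apply this to the bigravity limit $T_0,T_1\to1$. Dirichlet eigenvalues decrease
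as the interval grows, and by the min-max principle they converge to those on
$(-\frac\pi2,\frac\pi2)$. There the eigenfunctions of (\ref{schr}) are
$\sqrt{\cos z}\,{\sf P}^1_n(\sin z)$. Thus $M_n^2+2$ decreases to $n(n+1)$. In
particular $\delta=\nu_1-\frac32\to0$, which is the ultra-light graviton
\cite{Kogan,KR}. On the lowest band put $m=1+x$, $0\le x\le\delta$. The first factor
with $n=1$ in (\ref{product}) equals $(\delta-x)(3+\delta+x)/(M_1^2+2)$. The rest of
the product tends uniformly to $\prod_{n\ge2}(1-\frac2{n(n+1)})=\frac13$, and has a
bounded logarithmic derivative. Hence
\begin{equation}
\Pi=\frac{4x(\delta-x)}{\epsilon_0\epsilon_1}\,\big(1+o(1)\big)\ ,
\end{equation}
with the maximum at $x=\delta/2+O(\delta^2)$. The slope at $x=0$ must be $2N$, and
$N=(\epsilon_0^{-1}+\epsilon_1^{-1})(1+o(1))$ by (\ref{N}). This fixes
$\delta\simeq(\epsilon_0+\epsilon_1)/2$. Solving $\Pi=s$ on the two sides of the
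maximum, we find, up to terms $o(\epsilon_0+\epsilon_1)$,
\begin{equation}\label{light}
M_1^2=\tfrac32(\epsilon_0+\epsilon_1)\ ,\qquad
m_{0,1}^2-1=\half\Big(\epsilon_0+\epsilon_1\mp|\epsilon_0+e^{i\theta}\epsilon_1|\Big)\ .
\end{equation}
For equal tensions $\epsilon_i\simeq4e^{-k\pi r_c}$, and we recover
$M_1^2\simeq12e^{-k\pi r_c}$ of \cite{LM2}. The flipped model then has
$m_0^2-1=m_1^2-1\simeq M_1^2/3$.

In this limit the band $I_n$ shrinks to the point $n+1$, in agreement with the
limiting gravitino spectrum of \cite{LM2}. It was inferred there that the ultra-light
graviton has no nearly degenerate superpartner, and that supersymmetry is not recovered
at large radius. As far as the spectrum is concerned, our conclusion is different. The
lowest level, $m=1$, is the massless one. Since $M_1^2=\delta(3+\delta)$,
eq.~(\ref{interlace}) gives
\begin{equation}
0\le m_0^2-1\le m_1^2-1\le\delta(2+\delta)<M_1^2
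\end{equation}
for all tensions and twists. Moreover, each level stays in its band, so in the limit it
coincides with the level of the supersymmetric model $\theta=0$.

\section{Vacuum energy in twisted supergravity}

A Wilson line of the graviphoton shifts $\theta$ by
$\sqrt6\,k\int_{z_0}^{z_1}{\cal A}_z\,dz$ \cite{BR1}. The twist is therefore a 4d
scalar field, with no classical potential. Let us compute its one-loop potential in pure
supergravity. We keep the twist in the fermionic boundary conditions and set
${\cal A}_M=0$, so that the bosonic determinants do not depend on $\theta$. The radion
is massive at tree level \cite{BR2}, and its displacement changes the energy only at the
next order in the loop expansion. What remains is the tower of Section~2 together with
the Faddeev-Popov determinant. We work at $\theta\neq0$, and fix the zero of energy by
the limit $\theta\to0$.

For one gravitino the kinetic operator is
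$(K\psi)^\mu=\gamma^{\mu\nu\rho}D_\nu\psi_\rho$, with
$D_\mu=\hat\nabla_\mu+\frac m2\gamma_\mu$ and
$[D_\mu,D_\nu]=\half(m^2-1)\gamma_{\mu\nu}$. Decompose
$\psi_\mu=\psi^{T}_\mu+D_\mu\zeta_1+\gamma_\mu\zeta_2$, where $\psi^T$ is transverse
and $\gamma$-traceless. One finds
\begin{align}
(K\psi^T)^\mu&=(\gamma\!\cdot\!\hat\nabla+m)\,\psi^{T\mu}\ ,\nonumber\\
(KD\zeta_1)^\mu&=-\tfrac32(m^2-1)\,\gamma^\mu\zeta_1\ ,\\
(K\gamma\zeta_2)^\mu&=-2D^\mu\zeta_2+2\gamma^\mu(\gamma\!\cdot\!\hat\nabla-m)\zeta_2\ .
\nonumber
\end{align}
On the pair $(\zeta_1,\zeta_2)$ the operator acts as a $2\times2$ matrix with
determinant $-3(m^2-1)$, which contains no derivatives. For Majorana fields this sector
contributes a factor $\prod_j(m_j^2-1)^{1/2}$ for each 4d spinor mode. The
Faddeev-Popov operator ${\cal D}_z$ is the operator in (\ref{modes}) with $c=\half$.
Calling its eigenvalues $\tilde m_j$, we get a factor $\prod_j(\tilde m_j^2)^{-1/2}$
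for each 4d spinor mode.

We regulate all products in the Pauli-Villars manner,
$\ln x\to\sum_id_i\ln(x+\mu_i^2)$. Here $d_0=1$, $\mu_0=0$ and
$\sum d_i=\sum d_i\mu_i^2=\sum d_i\mu_i^4=0$, which makes the sums and integrals below
absolutely convergent. Define $R(\lambda^2)=-\Pi(i\lambda)$. Then (\ref{had}) gives
\begin{equation}\label{PV}
\sum_j\sum_id_i\ln(u+\mu_i^2+m_j^2)=\sum_id_i\ln\big(s+R(u+\mu_i^2)\big)\ .
\end{equation}
The asymptotic form of $G$ implies $R(\lambda^2)\simeq e^{2\lambda\ell}/(4\kappa)$ at
large $\lambda$. The terms with $i\geq1$ therefore lose their dependence on $\theta$
exponentially fast as $\mu_i\to\infty$. All this holds for both values of $c$. Setting
$u=-m_*^2$, we see that $\prod_j(m_j^2-1)$ and $\prod_j\tilde m_j^2$ are both
proportional to $s$. The spin-$\half$ sector thus cancels against the ghosts.

For the transverse modes we use the known spectral measure \cite{CH,PSZ}. On Euclidean
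$AdS_4$ of unit radius, the operator $-(\gamma\cdot\hat\nabla)^2$ on transverse
$\gamma$-traceless vector-spinors has the spectrum $\lambda^2$, $\lambda\ge0$, with
density $\pi^{-2}\lambda(\lambda^2+4)\coth(\pi\lambda)\,d\lambda$ per unit volume. A
Majorana gravitino contributes $-\frac14\ln(\lambda^2+m^2)$ per mode to the effective
action. We sum over the tower with (\ref{PV}), subtract the value at $s\to0$ and remove
the regulators. The result, in units of $\Lb^2$, is
\begin{equation}\label{V}
V(\theta)=-\frac1{4\pi^2}\int_0^\infty d\lambda\;\lambda(\lambda^2+4)\coth(\pi\lambda)\,
\ln\Big(1+\frac{\sin^2(\theta/2)}{R(\lambda^2)}\Big)\ ,
\end{equation}
where, by (\ref{legendre}) and (\ref{product}),
\begin{equation}\label{R}
R(\lambda^2)=\frac{|X^1_{i\lambda}|^2}{\lambda^2}
=\frac{(T_0+T_1)^2}{\epsilon_0\epsilon_1}\,(1+\lambda^2)
\prod_{n\ge1}\frac{(M_n^2+2+\lambda^2)^2+\lambda^2}{(M_n^2+2)^2}\ .
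\end{equation}
The function $R$ is strictly positive and grows exponentially. Hence $V$ is finite, and
it decreases strictly with $\sin^2(\theta/2)$. {\em For all tensions the flipped
configuration is the only minimum of the one-loop potential}, and the supersymmetric
configuration is its maximum.

To find the mass of $\theta$ we need its kinetic term. The equation for ${\cal A}_\mu$
makes $a{\cal F}_{\mu z}$ independent of $z$, while
$\sqrt6\,k\int{\cal F}_{\mu z}dz=\partial_\mu\theta$. Inserting this in (\ref{action})
and using $\int dz/a=k(T_0+T_1)$, we get $-\half f_\theta^2(\partial\theta)^2$ with
\begin{equation}
f_\theta^2=\frac{M_5^3}{3k^3(T_0+T_1)}=\frac{M_4^2}{6N}\ ,\qquad
M_4^2=2M_5^3\int_{z_0}^{z_1}a^3dz\ ,
\end{equation}
where $M_4$ is the 4d Planck mass. In the flipped vacuum, therefore,
\begin{equation}\label{mtheta}
m_\theta^2=\frac{V''(\pi)}{f_\theta^2}=\frac{3N}{4\pi^2M_4^2}\int_0^\infty d\lambda\,
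\frac{\lambda(\lambda^2+4)\coth(\pi\lambda)}{1+R(\lambda^2)}\ >0\ .
\end{equation}

As a check, take $k\pi r_c\ll1$. The integral (\ref{V}) is then dominated by
$\lambda\sim1/\ell\gg1$, where $R\simeq\sinh^2(\lambda\ell)/\kappa$, with
$\ell\simeq\pi r_c\sqrt{\Lb}$ and $\kappa\simeq\Lb/k^2$. If also $\kappa\ll1$, we may
expand the logarithm. Using $\int_0^\infty x^3\sinh^{-2}\!x\,dx=\frac32\zeta(3)$ and
restoring the units, we obtain
\begin{equation}
V\simeq-\frac{3\zeta(3)}{8\pi^6}\,\frac{\Lb}{k^2r_c^4}\,\sin^2\frac\theta2\ ,\qquad
\frac{V''(0)}{f_\theta^2}\simeq-\frac{9\zeta(3)}{8\pi^4}\,\frac{\Lb}{M_4^2r_c^2}\ .
\end{equation}
These are eqs.~(19) and (23) of \cite{KSS}, which were derived there from the one-loop
K\"ahler potential of the 4d effective theory.

The bigravity limit is beyond the reach of that effective theory, but it too can be
evaluated in closed form. By (\ref{R}), $\epsilon_0\epsilon_1R$ increases with each
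tension. Its limit for $T_0,T_1\to1$ is $4\sinh^2(\pi\lambda)/(\pi\lambda)^2$, because
$\prod_{n\ge1}\big(1-\frac{m(m+1)}{n(n+1)}\big)=\frac{\sin\pi m}{\pi m(m+1)}$. This
monotonicity and $\ln(1+x)\le x$ justify dominated convergence, so that
\begin{equation}
\frac{V}{\epsilon_0\epsilon_1}\to-\frac s{16}\int_0^\infty\!d\lambda\,
\frac{\lambda^3(\lambda^2+4)\cosh\pi\lambda}{\sinh^3\pi\lambda}
=-\frac s{32\pi}\int_0^\infty\!d\lambda\,
\frac{5\lambda^4+12\lambda^2}{\sinh^2\pi\lambda}\ .
\end{equation}
The last integral equals $\frac5{30\pi}+\frac{12}{6\pi}=\frac{13}{6\pi}$. The same
argument applies to (\ref{mtheta}). With the units restored,
\begin{equation}\label{Vbig}
V\simeq-\frac{13}{192\pi^2}\,\epsilon_0\epsilon_1\,\Lb^2\sin^2\frac\theta2\ ,\qquad
m_\theta^2\simeq\frac{13}{64\pi^2}\,(\epsilon_0+\epsilon_1)\,\frac{\Lb^2}{M_4^2}\ .
\end{equation}

\section{Summary and conclusions}

The fermion spectrum of twisted supergravity between two $AdS_4$ branes is determined
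exactly by the boson spectrum, the tensions and the twist, through
eq.~(\ref{master}). Each massive boson sits at the centre of a gap of unit width in the
$AdS_4$ energy, which no twist allows its fermionic partners to enter. Exactly two
fermions lie in each of the remaining bands.

A single elementary function $N$ of the tensions controls the size of the breaking. It
fixes the sum rule, the decay constant of the Wilson line, and the shift of the lightest
squared mass up to a factor of at most $\pi^2/4$. The bounds (\ref{phys1}) and
(\ref{phys2}) show that $\sqrt{\Lb}$ sets the scale of the lightest superpartners
whenever $k\pi r_c\gtrsim1$, whatever the tensions and the twist. In the bigravity limit
the spectrum becomes supersymmetric level by level.

At one loop, pure supergravity selects the flipped boundary conditions dynamically, for
every pair of tensions. The potential (\ref{V}) is exact in the curvature and in the
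warping. It is the leading term of the loop expansion, and can be trusted as long as it
is small compared with the classical scale $M_4^2\Lb$. We have not included matter loops.
Hypermultiplets are known to contribute with the opposite sign at small detuning
\cite{KSS}, and may move the minimum. We have also not addressed the nonperturbative
stability of the flipped vacuum.

\end{document}
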